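\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact decay rate of polynomial curve systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved that the complexity of a curve decays exponentially under pullback by a post-critically finite polynomial $f$. Shishikura asked how the exponent is related to the core entropy.

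In this paper we identify the exponent. Let $\delta_*$ be the minimum of $\frac1q\log\deg(f^q|\gamma)$ over the curves $\gamma$ which are periodic under pullback, $q$ being the period. We prove that for every $\delta<\delta_*$ and every component $\eta$ of $f^{-n}(C)$,
\[
N_{\cF}(\eta)\le A\,N_{\cF}(C)\,e^{-n\delta}+D,
\]
and that the same bound holds for the lifting of trees. The threshold $\delta_*$ is exact for trees under every polynomial, and for curves under every unicritical polynomial. It follows that the core entropy gives neither an upper bound nor a positive lower bound for the exponent, even in the real quadratic family.

If there is no periodic curve, the decay is faster than any exponential. If in addition $f$ is hyperbolic, a curve of complexity $N$ disappears after $O(\sqrt{\log N})$ pullbacks, and this order is attained by every such quadratic polynomial.
\end{abstract}

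\maketitle

\section{Introduction}

A post-critically finite rational map acts by pullback on the simple closed curves in the complement of its post-critical set. This action describes the Thurston pullback map at the boundary of Teichm\"uller space \cite{DH,P0,Se}. Much of the work on it concerns Pilgrim's finite global attractor problem, which asks whether all curves are eventually pulled back into one finite set of isotopy classes; see \cite{P1} for a survey. Finite attractors have been found for critically fixed maps \cite{H}, for non-Latt\`es maps with four post-critical points \cite{BDP}, and for some gluings of polynomials \cite{W}. See also \cite{KP}.

For polynomials the attractor was found by Belk, Lanier, Margalit and Winarski \cite{BLMW}. They showed that the tree lifting map $\lambda_f$ carries every tree into a finite set, and asked about the speed. In the hyperbolic case an exponential contraction goes back to Nekrashevych \cite{N}. Wang and Zhang \cite{WZ} recently proved that for every post-critically finite polynomial there is a $\delta>0$ such that $n$ pullbacks reduce the complexity of a curve by a factor of order $e^{-n\delta}$, up to an additive constant. Their argument does not say how large $\delta$ can be, and they recorded the following question.

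\medskip
\noindent\textbf{Question} (Shishikura; see \cite{WZ})\textbf{.} How is $\delta$ related to the core entropy of $f$?
\medskip

The goal of this paper is to find the best exponent and to answer this question. We first recall how complexity is measured.

Let $f$ be a post-critically finite polynomial of degree $d\ge2$. Let $P\subset\CC$ be its post-critical set and let $p=|P|$. A \emph{curve} is an isotopy class of simple closed curves in $\CC\setminus P$ which is non-peripheral, that is, which surrounds at least two and at most $p-1$ points of $P$. We assume $p\ge3$, since otherwise there are no curves. A \emph{tree} is an isotopy class of finite trees in $\CC$ whose vertex set contains $P$ and whose other vertices have valence at least three. The lift $\lambda_f(T)$ is the hull of $P$ in $f^{-1}(T)$.

A \emph{separating arc} is a simple arc in $\CC\setminus P$ with both ends at infinity. A finite family $\cF$ of disjoint separating arcs is \emph{admissible} if it separates every two points of $P$. For a simple closed curve or a tree $x$, the \emph{complexity} $N_{\cF}(x)$ is the least number of crossings of a representative of $x$ with $\cF$. (In \cite{WZ} the arcs may pass through $P$. By \cite[Lemma 4.1]{WZ} this changes the complexity by a bounded factor.)

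\begin{defi}
A curve $\gamma$ is \emph{periodic} if for some $q\ge1$ a component $\gamma'$ of $f^{-q}(\gamma)$ is isotopic to $\gamma$. We put
\[
\delta(\gamma)=\frac1q\log\deg\bigl(f^q:\gamma'\to\gamma\bigr),\qquad
\delta_*=\delta_*(f)=\min_{\gamma\ \mathrm{periodic}}\delta(\gamma),
\]
with $\delta_*=\infty$ if there is no periodic curve.
\end{defi}

The components of $f^{-q}(\gamma)$ bound disjoint disks, so $\gamma'$ is unique and $\delta(\gamma)$ does not depend on $q$. The periodic curves lie in the finite attractor of \cite{BLMW}, and $e^{-\delta_*}$ is the spectral radius of Thurston's linear transformation on that attractor.

\begin{main}
Let $f$ be a post-critically finite polynomial and let $\cF$ be an admissible family. There is a constant $D=D(f,\cF)$, and for every $0<\delta<\delta_*$ a constant $A=A(f,\cF,\delta)$, such that for all $n\ge1$,
\begin{align}
N_{\cF}(\lambda_f^n(T))&\le A\,N_{\cF}(T)\,e^{-n\delta}+D,\label{trees}\\
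N_{\cF}(\eta)&\le A\,N_{\cF}(C)\,e^{-n\delta}+D,\label{curves}
\end{align}
where $T$ is any tree, $C$ is any curve, and $\eta$ is any component of $f^{-n}(C)$.

If $\delta>\delta_*$, then \eqref{trees} fails for every choice of $A$ and $D$. If $f(z)=z^d+c$, so does \eqref{curves}.
\end{main}

No hyperbolicity is assumed. A spiral around a periodic curve $\gamma$ unwinds at the rate $\delta(\gamma)$, and the theorem says that nothing unwinds more slowly than these spirals. In particular, if there is no periodic curve, as for $z^2+i$ \cite{P0}, then \emph{every} exponent is allowed.

Let $\delta(f)$ be the supremum of the exponents for which \eqref{curves} holds with some $A$ and $D$. The next theorem answers Shishikura's question.

\begin{thm}\label{entropy}
Let $f$ be a quadratic polynomial whose critical point has period $p\ge3$. Then
\[
\delta(f)=\frac kp\log2,
\]
where $k$ is the least number of post-critical points surrounded by a periodic curve, and $k=\infty$ if there is none. Moreover, for a dense set of $h\in[\frac12\log2,\log2]$ there are real polynomials $f_0,f_1,f_2,\dots$ of this kind, all of core entropy $h$, such that
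\[
\delta(f_0)=\infty\qquad\text{and}\qquad\delta(f_j)\to0.
\]
\end{thm}

For example, $\delta(f)$ equals $\frac23\log2$ for the rabbit, $\infty$ for the airplane, and $\frac13\log2$ for the period doubling of the airplane.

When $\delta_*=\infty$ one has to measure the decay on another scale. Let $\Lambda(N)$ be the largest $n$ such that $f^{-n}(C)$ has a non-peripheral component for some curve $C$ with $N_{\cF}(C)\le N$.

\begin{thm}\label{gauss}
Let $f$ be a hyperbolic post-critically finite polynomial without periodic curves. Then \eqref{trees} and \eqref{curves} hold with $e^{-n\delta}$ replaced by $e^{-an^2}$, for some $a=a(f)>0$, and $\Lambda(N)=O(\sqrt{\log N})$. If $f$ is quadratic, then
\[
\Lambda(N)\asymp\sqrt{\log N}\qquad(N\to\infty).
\]
\end{thm}

Let us state the limits of these results. We do not decide whether $\delta=\delta_*$ itself is allowed. For curves under a polynomial with several critical points we claim only $\delta(f)\ge\delta_*$. Finally, as in \cite{WZ}, we measure trees and curves by intersection numbers, and not by the simplicial distance of \cite{BLMW}.

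\tableofcontents

\section{The idea of the proof}

We replace a tree by its dual family of separating arcs, which we call a frame. A separating arc lifts homeomorphically, so the intersection number of two frames never increases under pullback. This is also the starting point of \cite{WZ}.

Let $\Theta(r)$ be the longest time that a frame of complexity at most $e^r$ needs to reach the attractor, and let $\kappa=\limsup\Theta(r)/r$. The Main Theorem will follow from $\kappa\le1/\delta_*$. We prove this by showing that any larger value of $\kappa$ can be improved.

Join the Hubbard tree to the given frame by a Teichm\"uller geodesic, and cut the geodesic into intervals of length $\ell$. Once the beginning of an interval has reached the attractor, its end follows after at most about $\kappa\ell$ further steps. This needs care, because the cuts may fall in the middle of long spirals, several spirals may overlap, and we cannot afford to lose a constant factor in $\ell$. In Section~\ref{S-geo} we handle this by recording the \emph{age} of each short curve and allowing it a number of twists which is exponential in its age.

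Now suppose that along an interval a fixed multicurve $\Gamma$ stays short, while the pieces of its complement have bounded geometry for half of the time. We call such an interval good. A piece may be pulled back with degree one for an arbitrarily long time; this is the main difficulty of the non-hyperbolic case. But near the attractor the degree must grow, and then the motion in every piece is contracted by a factor $1-\epsilon$. What remains is twisting about the pullback of $\Gamma$, which unwinds at rate at least $\delta_*$. So a good interval costs only about
\[
\max\{(1-\epsilon)\kappa,\ 1/\delta_*\}\,\ell
\]
steps (Section~\ref{S-good}). A pigeonhole argument produces a scale $\ell$ at which half of the intervals are good. If $\kappa>1/\delta_*$, this contradicts the definition of $\kappa$ (Section~\ref{S-main}).

The opposition between thick parts, where Thurston's pullback map contracts, and spirals, where it does not, is the principle behind the roundabouts of Bartholdi, Dudko and Pilgrim \cite{BDP} and the thick--thin decomposition of \cite{WZ}. Kahn and Park \cite{KP} also study the pullback of curves through Teichm\"uller geodesics. What we add is the cutting without loss and the self-improving inequality for $\kappa$.

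\section{Frames and periodic curves}

We write $x\preceq y$ if $x\le Ky$ with $K$ depending only on $f$, and $x\asymp y$ if $x\preceq y\preceq x$. The same convention applies to $O(1)$. Further dependence is shown by a subscript.

\subsection{Frames}
A \emph{marked plane} is an oriented plane with finitely many marked points. All our marked planes have at most $p$ marked points. Curves and admissible families are defined in them as before. A \emph{multicurve} is a set of distinct disjoint curves; it has at most $p-2$ elements. A \emph{frame} is an isotopy class of admissible families in which every arc has marked points on both sides and no two arcs are isotopic. There are finitely many frames up to homeomorphism, and a plane with two marked points has exactly one frame. Frames are dual to trees: an edge corresponds to the separating arc which meets the tree once, in that edge.

For frames, curves or multicurves $x,y$, let $i(x,y)$ be the \emph{largest} geometric intersection number of a component of $x$ with a component of $y$, and put
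\[
\ip xy=1+i(x,y).
\]
The Teichm\"uller space of a marked plane is that of the sphere punctured at the marked points and at $\infty$. We write $\dist$ for the Teichm\"uller distance and $\Ext$ for extremal length. We use the following standard facts; see \cite{FM,K,M}.

\begin{lema}\label{std}
\begin{enumerate}[\rm(a)]
\item If $B$ is a frame, then $\ip xy\preceq\ip xB\ip By$, and only finitely many $x$ have $\ip xB$ below a given bound.
\item To each frame $B$ one can assign a point $X(B)$ of Teichm\"uller space, equivariantly under the pure mapping class group. Then
\[
\Ext_{X(B)}(\alpha)^{1/2}\asymp\ip B\alpha,\qquad \dist(X(A),X(B))=\log\ip AB+O(1)
\]
for all frames $A,B$ and curves $\alpha$.
\item Between $X$ and $Y$, extremal and hyperbolic lengths change by a factor at most $e^{2\dist(X,Y)}$. An upper bound for either length gives one for the other. If a filling family of curves has bounded length on both $X$ and $Y$, then $\dist(X,Y)$ is bounded.
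\end{enumerate}
\end{lema}

The second formula in (b) follows from the first and Kerckhoff's formula \cite{K}.

\subsection{Pullback}
A \emph{marked polynomial} is a proper orientation-preserving branched covering $G$ between marked planes which sends marked points and critical points to marked points. The preimage of a frame $B$ is an admissible family. Deleting the arcs with no marked point on one side, and repeated isotopy classes, gives a frame $G^*B$. For $G=f$ this operation is dual to $\lambda_f$. We write $f^{*n}$ for $(f^n)^*$. Each arc of $G^*A$ is mapped homeomorphically onto an arc of $A$. Hence
\begin{equation}\label{mono}
i(G^*A,G^*B)\le i(A,B),\qquad i(G^*A,\gamma')\le i(A,\gamma)
\end{equation}
for all frames $A,B$, all curves $\gamma$, and all components $\gamma'$ of $G^{-1}(\gamma)$.

Let $\sigma_G$ be the Thurston pullback map, from the Teichm\"uller space of the range of $G$ to that of its domain. It does not increase distances.

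\begin{lema}\label{contr}
Let $G$ be a marked polynomial between planes with at least three marked points.
\begin{enumerate}[\rm(a)]
\item $\dist(\sigma_GX(B),X(G^*B))$ is bounded in terms of $\deg G$.
\item If $\deg G>p$, then over any compact subset of moduli space $\|d\sigma_G\|$ is at most a constant less than $1$, depending only on $\deg G$ and the compact set.
\end{enumerate}
\end{lema}

\begin{proof}
Up to homeomorphisms of the domain and the range, there are finitely many pairs $(G,B)$ of a given degree. This proves (a).

For (b) we follow \cite[\S3]{DH}. The coderivative of $\sigma_G$ is the push-forward $g_*$ of integrable holomorphic quadratic differentials, where $g$ is the polynomial representing $G$ at the given point. If $\|g_*\phi\|=\|\phi\|\ne0$, then $g^*g_*\phi=(\deg G)\phi$. Since $g$ is totally ramified at $\infty$, the order of $\phi$ at $\infty$ is then at least $\deg G-2$. But $\phi$ has at most $p$ finite poles, all simple, so this order is at most $p-4$. This is a contradiction, so $\|d\sigma_G\|<1$ everywhere. The norm is continuous and invariant under a finite index subgroup of the mapping class group, and there are finitely many $G$ to consider. This gives the uniformity.
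\end{proof}

\subsection{The attractor}
Let $H$ be the frame dual to the Hubbard tree of $f$. We use the following theorem of Belk, Lanier, Margalit and Winarski.

\begin{thm}[{\cite[Theorem 1.1]{BLMW}}]\label{nucleus}
We have $f^*H=H$. There is a finite set $\cN$ of frames with $f^*\cN=\cN$ such that for every frame $B$ and all large $n$, $f^{*n}B\in\cN$.
\end{thm}

Put $N(x)=\ip Hx$. By \eqref{mono}, $N$ does not increase under pullback. Up to factors depending on $f$ and $\cF$, the complexity $N_{\cF}(C)$ of a curve equals $N(C)$, and that of a tree equals $N(B)$ for the dual frame $B$. So from now on we work with $N$. Define
\[
\theta(B)=\min\{n\ge0: f^{*n}B\in\cN\},\qquad
\Theta(r)=\max\{\theta(B):N(B)\le e^r\}.
\]
The function $\Theta$ is finite and non-decreasing on $[0,\infty)$.

\begin{lema}\label{ctof}
For every curve $C$ there is a frame $B$ with $i(B,C)\le2$ and $N(B)\preceq N(C)$. Every non-peripheral component $\eta$ of $f^{-n}(C)$ then satisfies $N(\eta)\preceq N(f^{*n}B)$.
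\end{lema}

\begin{proof}
Put $C$ in minimal position with $H$. Then $H\cup C$ cuts the plane into $O(N(C))$ cells, each containing at most one point of $P$. Draw the dual graph so that its vertices include $P$. Take a spanning tree for the cells inside $C$, one for the cells outside, and one edge crossing $C$. Let $T$ be the hull of $P$ in the union. It crosses $H$ at most $O(N(C))$ times, and $C$ is isotopic to the boundary of a neighborhood of a subtree of $T$. Let $B$ be dual to $T$. The last assertion follows from \eqref{mono} and Lemma~\ref{std}(a).
\end{proof}

For a component $\gamma'$ of $f^{-m}(\gamma)$ we write $\deg\gamma'$ for the degree of $f^m:\gamma'\to\gamma$.

\begin{lema}\label{degree}
There are finitely many periodic curves, and $\delta_*>0$. Let $0<\delta\le\delta_*$ be finite, let $N(\gamma)\le K$, and let $\gamma'$ be a non-peripheral component of $f^{-m}(\gamma)$. Then $e^{m\delta}\preceq_{K,\delta}\deg\gamma'$. If $\delta_*=\infty$, then $m\preceq_K1$.
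\end{lema}

\begin{proof}
By Lemma~\ref{ctof} and Theorem~\ref{nucleus}, a periodic curve has $N\preceq1$. It cannot return with degree one, since by the Schwarz lemma a lift of degree one of a closed geodesic of $\CC\setminus P$ is strictly shorter.

The successive pullbacks leading from $\gamma$ to $\gamma'$ are non-peripheral and lie in the finite set $\{N\le K\}$. Remove cycles from this sequence until no curve is repeated. A cycle of length $q$ contributes a factor at least $e^{q\delta}$ to the degree, and the remaining sequence has length $O_K(1)$.
\end{proof}

\section{Twisting}

Let $T_\gamma$ be the Dehn twist about $\gamma$. A \emph{multi-twist} about a multicurve $\Gamma$ is a product $\tau=\prod_{\gamma\in\Gamma}T_\gamma^{k_\gamma}$.

Let $x$ and $y$ be curves or frames crossing $\gamma$; note that a frame crosses every curve. Lift them to the annular cover associated to $\gamma$, and choose for each a lift joining the two ends. The signed intersection number of these lifts is the \emph{twisting number} $\tw_\gamma(x,y)$. It is defined up to $O(1)$. The following properties are standard; see \cite[\S3]{M}, \cite[\S1.2]{PH} and \cite[Chapter 3]{FM}.

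\begin{lema}\label{tw}
Let $x,y,z$ be curves or frames and let $\tau=\prod T_\gamma^{k_\gamma}$ be a multi-twist. In {\rm(a)} and {\rm(b)} assume that $x,y,z$ cross $\gamma$.
\begin{enumerate}[\rm(a)]
\item $\tw_\gamma(x,z)=\tw_\gamma(x,y)+\tw_\gamma(y,z)+O(1)$, and $\tw_\gamma(x,\tau x)=k_\gamma+O(1)$.
\item $|\tw_\gamma(x,y)|\,i(\gamma,y)\preceq i(x,y)+i(\gamma,y)$. In particular $|\tw_\gamma(x,y)|\preceq\ip xy$.
\item If $\cP$ is a pants decomposition and $A$ is a frame with $i(A,\cP)\preceq1$, then
\[
\ip Ax\preceq1+\sum_{\gamma\in\cP}i(\gamma,x)\bigl(1+|\tw_\gamma(A,x)|\bigr),
\]
where terms with $i(\gamma,x)=0$ are omitted.
\item $i(\tau x,y)\le i(x,y)+\sum_\gamma|k_\gamma|\,i(x,\gamma)\,i(\gamma,y)$.
\end{enumerate}
\end{lema}

Pullback divides twisting by the degree. It is important that the error does not depend on the number of pullbacks.

\begin{lema}\label{lift}
Let $A$ be a frame and $\Gamma$ a multicurve with $i(A,\Gamma)\preceq1$. Let $\tau=\prod_{\gamma\in\Gamma}T_\gamma^{k_\gamma}$ and
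\[
\tau^{(n)}=\prod_{\gamma\in\Gamma}\prod_{\gamma'}T_{\gamma'}^{\lfloor k_\gamma/\deg\gamma'\rfloor},
\]
where $\gamma'$ runs over the (at most $p/2$) non-peripheral components of $f^{-n}(\gamma)$. Then for all $n$,
\[
\ip{f^{*n}(\tau A)}{\tau^{(n)}f^{*n}A}\preceq1.
\]
\end{lema}

\begin{proof}
Let $A'$ be a disjoint parallel copy of $A$. Choose disjoint annuli $\mathbb R/\mathbb Z\times[0,1]$ around the curves of $\Gamma$ which each arc of $A$ or $A'$ meets in at most $b\preceq1$ vertical segments. Let $\tau$ act on them by $(x,y)\mapsto(x+k_\gamma y,y)$. Give the preimage annuli coordinates in which $f^n(x,y)=((\deg\gamma')x,y)$. Represent $\tau^{(n)}$ by the shear of slope $\lfloor k_\gamma/\deg\gamma'\rfloor$ in \emph{every} preimage annulus. Twists about trivial or peripheral curves do not change the mapping class.

Compare a lift of an arc of $\tau A'$ with the $\tau^{(n)}$-image of a lift of an arc of $A$. Outside the annuli they are disjoint. Inside, each consists of at most $b$ segments, and in any one annulus the slopes differ by less than $1$. So they meet at most $b^2$ times.
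\end{proof}

\section{Frames along a geodesic}\label{S-geo}

By Bers' theorem there is $L_0$ such that every point of the Teichm\"uller space of $(\CC,P)$ has a pants decomposition with hyperbolic lengths at most $L_0$. Choose $\epsilon_0>0$ so small that every curve of length at most $\epsilon_0$ belongs to every such decomposition, and that no point $X(B)$ has such a curve. A curve is \emph{short} if its length is less than $\epsilon_0$.

Fix a frame $B$. Let $X_u$, $0\le u\le R$, be the unit speed geodesic from $X(H)$ to $X(B)$, so that
\[
R=\log N(B)+O(1).
\]
No constant below depends on $B$. An \emph{excursion} of a curve $\gamma$ is a maximal interval of times at which $\gamma$ is short. Its length is called its \emph{duration}. Short curves are disjoint, so
\begin{equation}\label{total}
\text{the sum of the durations of all excursions is at most }pR.
\end{equation}

For each $u$ choose a pants decomposition $\cP_u$ with lengths at most $L_0$ on $X_u$. For each $\gamma\in\cP_u$ which is not short, choose a curve $\beta_\gamma(u)$ of length $O(1)$ which crosses $\gamma$ and no other curve of $\cP_u$. Let $\cM_u$ consist of $\cP_u$ and these curves. The curves of $\cM_u$ have extremal length $O(1)$ on $X_u$ and cross no curve which is short at time $u$. Since $i(\alpha,\alpha')^2\le\Ext(\alpha)\Ext(\alpha')$, we have
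\begin{equation}\label{MM}
i(\alpha,\alpha')\preceq e^{|u-u'|}\qquad(\alpha\in\cM_u,\ \alpha'\in\cM_{u'}).
\end{equation}

Let $\gamma\in\cP_t$, and let $u_\gamma\le t$ be the last time up to $t$ at which $\gamma$ is not short. The \emph{age} of $\gamma$ is $a_\gamma(t)=t-u_\gamma$. Either $u_\gamma=t$ or $\gamma$ has length $\epsilon_0$ at time $u_\gamma$. In both cases $\gamma\in\cP_{u_\gamma}$, and we write $\beta_\gamma=\beta_\gamma(u_\gamma)$. By Lemma~\ref{tw}(a) we can choose a frame $A_t$ with
\[
i(A_t,\cP_t)\preceq1,\qquad\tw_\gamma(\beta_\gamma,A_t)=O(1)\quad(\gamma\in\cP_t).
\]
We represent the point $X_t$ by the finite set of frames
\[
\cB_t=\Bigl\{\Bigl(\prod_{\gamma\in\cP_t}T_\gamma^{k_\gamma}\Bigr)A_t:\ |k_\gamma|\le e^{a_\gamma(t)}\Bigr\},
\]
and we put $\nu(t)=\max\{\theta(Z):Z\in\cB_t\}$. For any frame $Z$ define
\[
\|Z\|_t=\sup\bigl\{e^{u-t}\ip\alpha Z:\ 0\le u\le t,\ \alpha\in\cM_u\bigr\}\ \ge1.
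\]
Directly from the definition,
\begin{equation}\label{norms}
\|Z\|_s\le e^{t-s}\|Z\|_t\qquad(s\le t).
\end{equation}

\begin{lema}\label{unit}
We have $\|B\|_R\preceq1$, and $\|Z\|_t\preceq1$ for all $Z\in\cB_t$.
\end{lema}

\begin{proof}
Let $\alpha\in\cM_u$. Then $\ip\alpha B\asymp\Ext_{X_R}(\alpha)^{1/2}\preceq e^{R-u}$, which is the first assertion.

Let $u\le t$ and suppose that $\gamma\in\cP_t$ crosses $\alpha$. Then $\gamma$ is not short at time $u$, so $u\le u_\gamma$. By \eqref{MM}, both $i(\gamma,\alpha)$ and $i(\beta_\gamma,\alpha)$ are $\preceq e^{u_\gamma-u}$. Also
\[
|\tw_\gamma(Z,\alpha)|\le e^{t-u_\gamma}+|\tw_\gamma(\beta_\gamma,\alpha)|+O(1).
\]
By Lemma~\ref{tw}(b), $i(\gamma,\alpha)(1+|\tw_\gamma(Z,\alpha)|)\preceq e^{t-u}$. Now Lemma~\ref{tw}(c) gives $\ip Z\alpha\preceq e^{t-u}$.
\end{proof}

\begin{lema}\label{untwist}
Let $Z$ be any frame. For $\gamma\in\cP_s$ put $k_\gamma=\tw_\gamma(A_s,Z)$, and let $\tau=\prod T_\gamma^{k_\gamma}$. Then
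\[
\ip{\tau A_s}Z\preceq\|Z\|_s,\qquad|k_\gamma|\,i(\gamma,Z)\preceq e^{a_\gamma(s)}\|Z\|_s.
\]
\end{lema}

\begin{proof}
For $\gamma\in\cP_s$ we have $\tw_\gamma(\tau A_s,Z)=O(1)$ and $i(\gamma,Z)\le\|Z\|_s$. So the first bound follows from Lemma~\ref{tw}(c). We also have $k_\gamma=\tw_\gamma(\beta_\gamma,Z)+O(1)$ and $i(\beta_\gamma,Z)\le e^{a_\gamma(s)}\|Z\|_s$. So the second follows from Lemma~\ref{tw}(b).
\end{proof}

The next lemma allows us to cut the geodesic at any point.

\begin{lema}\label{cut}
If $n\ge\nu(s)$, then $N(f^{*n}Z)\preceq\|Z\|_s$ for every frame $Z$.
\end{lema}

\begin{proof}
Put $A'=f^{*n}A_s\in\cN$. We first show that
\begin{equation}\label{old}
e^{a_\gamma(s)}\preceq\deg\gamma'
\end{equation}
for every $\gamma\in\cP_s$ and every non-peripheral component $\gamma'$ of $f^{-n}(\gamma)$. Let $k=\lfloor e^{a_\gamma(s)}\rfloor$ and $\rho=T_\gamma^k$. Then $\rho A_s\in\cB_s$, so $f^{*n}(\rho A_s)\in\cN$. By Lemma~\ref{lift}, $\ip{A'}{\rho^{(n)}A'}\preceq1$. The curves $\gamma'$ over a single $\gamma$ are pairwise non-isotopic. So Lemma~\ref{tw}(a),(b) gives $\lfloor k/\deg\gamma'\rfloor\preceq1$, which is \eqref{old}.

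Now take $\tau$ from Lemma~\ref{untwist} and put $Z'=f^{*n}Z$. By \eqref{mono}, Lemma~\ref{lift} and Lemma~\ref{std}(a), $\ip{\tau^{(n)}A'}{Z'}\preceq\|Z\|_s$. By \eqref{mono}, $i(A',\gamma')\preceq1$ and $i(\gamma',Z')\le i(\gamma,Z)$. We undo $\tau^{(n)}$ with Lemma~\ref{tw}(d):
\[
\ip{A'}{Z'}\preceq\|Z\|_s+\sum_{\gamma}\sum_{\gamma'}\Bigl(\frac{|k_\gamma|}{\deg\gamma'}+1\Bigr)i(\gamma,Z)\preceq\|Z\|_s.
\]
The last step uses \eqref{old} and Lemma~\ref{untwist}. Since $A'\in\cN$, the lemma follows.
\end{proof}

We have $\|H\|_0\preceq1$, and all ages vanish at time $0$. So by Lemma~\ref{untwist} the frames of $\cB_0$ have $N\preceq1$. Together with Lemmas~\ref{unit} and~\ref{cut} and with \eqref{norms}, this gives
\begin{equation}\label{basic}
\nu(0)\preceq1,\qquad\nu(t)\le\nu(s)+\Theta(t-s+O(1)),\qquad\theta(B)\le\nu(R)+O(1)
\end{equation}
for $s\le t$, and
\begin{equation}\label{ratio}
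N(f^{*n}B)\preceq e^{R-s}\qquad\text{whenever }n\ge\nu(s).
\end{equation}

\section{Good intervals}\label{S-good}

We now improve the middle inequality of \eqref{basic} on certain intervals.

\begin{defi}
Let $L\ge1$. An interval $[s,t]\subset[0,R]$ is \emph{$L$-good} if there is a multicurve $\Gamma$, possibly empty, with the following two properties.
\begin{enumerate}[(i)]
\item Every curve of $\Gamma$ is short throughout $[s-L,t]$.
\item Call a time $u\in[s,t]$ \emph{calm} if every excursion containing $u$ either belongs to a curve of $\Gamma$ or has duration at most $L$. Then $s$ and $t$ are calm, and the calm times have measure at least $(t-s)/2$.
\end{enumerate}
\end{defi}

We need some notation for the pieces of the complement of a multicurve; compare \cite{Se}. Let $V$ be a component of the complement in $\CC$ of finitely many disjoint Jordan curves avoiding $P$. Call the bounded components of $\CC\setminus V$ \emph{holes}. Adding one point to $V$ for each hole gives a plane $\widehat V$. We mark the points of $P\cap V$ and the holes which meet $P$. Curves and frames of $\widehat V$ will be drawn in $V$.

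If $V'$ is a component of $f^{-1}(V)$, then $f$ maps holes of $V'$ onto holes of $V$. A hole which is mapped with degree greater than one contains a critical point. So $f$ induces a marked polynomial $\widehat{V'}\to\widehat V$. If $\widehat V$ has at most one marked point, so does $\widehat{V'}$.

\begin{lema}\label{compare}
Let $Z$ be a frame of $(\CC,P)$ and $E$ a frame of $\widehat V$, drawn so that each arc of $Z$ meets $\partial V\cup E$ in $O(1)$ points. Then $\ip Z\alpha\asymp\ip E\alpha$ for all curves $\alpha$ of $\widehat V$.
\end{lema}

\begin{proof}
Fill in the unmarked holes. Then $Z\cup E\cup\partial V$ is a graph in the sphere with $O(1)$ vertices and edges. So there are finitely many configurations up to homeomorphisms of $(\CC,P)$. For each of them, both sides are comparable to the length of the conjugacy class of $\alpha$ in $\pi_1(V\setminus P)$, which is a free factor of $\pi_1(\CC\setminus P)$.
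\end{proof}

\begin{lema}\label{piece}
For every $L\ge1$ there is $\epsilon=\epsilon(L)\in(0,1)$ with the following property. Let $[s,t]$ be $L$-good, with multicurve $\Gamma$ and length $\ell$, and let $Z\in\cB_t$. Let $W$ be a component of $\CC\setminus\Gamma$, and let $W_n$ be a component of $f^{-n}(W)$ on which $f^n$ has degree greater than $p$. Then for every curve $\alpha$ of $\widehat W_n$,
\[
\ip{f^{*n}Z}\alpha\preceq_L e^{(1-\epsilon)\ell}\,\ip{f^{*n}A_s}\alpha.
\]
\end{lema}

\begin{proof}
We may assume that $\widehat W_n$ has at least three marked points. Put $W_j=f^{n-j}(W_n)$, and let $G_j:\widehat W_j\to\widehat W$ be induced by $f^j$. Each $\widehat W_j$ has at least two marked points.

Since $\Gamma\subset\cP_s\cap\cP_t$, both $A_s$ and $Z$ meet $\Gamma$ boundedly many times. Such configurations are finite in number up to homeomorphism. So there are frames $E,E'$ of $\widehat W$ such that $(A_s,E)$ and $(Z,E')$ satisfy the hypothesis of Lemma~\ref{compare}. Separating arcs lift homeomorphically, so $(f^{*n}A_s,G_n^*E)$ and $(f^{*n}Z,G_n^*E')$ satisfy it too, with the same bound. By Lemmas~\ref{compare} and~\ref{std}(a), it suffices to prove
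\begin{equation}\label{goal}
\ip{G_n^*E}{G_n^*E'}\preceq_Le^{(1-\epsilon)\ell}.
\end{equation}
Let $j\le n$ be least with $\deg G_j>p$, and put $G=G_j$. Then $\deg G\le dp$, although $j$ may be very large. By \eqref{mono} it suffices to prove \eqref{goal} with $G$ in place of $G_n$. If $\widehat W$ or $\widehat W_j$ has only two marked points, then $G^*E=G^*E'$. So assume that both have at least three.

Keep the points of $P\cap W$, one point of $P$ in each hole of $W$, and $\infty$, and forget the other punctures. This defines a holomorphic map $\pi$ to the Teichm\"uller space of $\widehat W$. It increases neither distances nor extremal lengths. Put $Y_u=\pi(X_u)$.

\emph{Claim 1. At calm times, $Y_u$ lies over a compact subset of moduli space depending only on $L$.} Suppose that $Y_u$ contains a non-peripheral annulus of large modulus $M$. It contains a round annulus of modulus $M-O(1)$. Cutting along the circles through the forgotten points gives an annulus in $X_u$ of modulus at least $(M-O(1))/(p+1)$. Its core is not in $\Gamma$, because the curves of $\Gamma$ become trivial or peripheral under $\pi$. At a calm time, every curve outside $\Gamma$ has hyperbolic length at least $\epsilon_0e^{-2L}$. Hence $M\preceq_L1$, and Mumford's compactness criterion applies.

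\emph{Claim 2. The distances $\dist(Y_s,X(E))$ and $\dist(Y_t,X(E'))$ are $O_L(1)$.} The curves $\gamma\in\cP_t\setminus\Gamma$ lying in $W$ form a pants decomposition of $\widehat W$. Since $t$ is calm, their ages are at most $L$. By (i), the curves of $\Gamma$ are short at the times $u_\gamma$, so each $\beta_\gamma$ is disjoint from $\Gamma$ and lies in $W$. Together the curves $\gamma$ and $\beta_\gamma$ fill $\widehat W$. Their extremal lengths are $O_L(1)$ on $X_t$, hence on $Y_t$. By Lemma~\ref{unit} they meet $Z$ at most $O_L(1)$ times. So by Lemmas~\ref{compare} and~\ref{std}(b), their extremal lengths on $X(E')$ are $O_L(1)$ as well. Lemma~\ref{std}(c) gives the second bound. The first is proved in the same way.

The path $Y_u$ has speed at most $1$. By Claim 1 and Lemma~\ref{contr}(b), there is $\epsilon=\epsilon(L)>0$ such that $\sigma_G(Y_u)$ has speed at most $1-2\epsilon$ at calm times. Hence
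\[
\dist(\sigma_GY_s,\sigma_GY_t)\le(1-\epsilon)\ell.
\]
Claim 2, Lemma~\ref{contr}(a) and Lemma~\ref{std}(b) now give \eqref{goal} for $G$.
\end{proof}

\begin{prop}\label{gain}
Let $0<\delta\le\delta_*$ be finite and let $L\ge1$. There is $K=K(f,L,\delta)$ such that every $L$-good interval $[s,t]$ of length $\ell$ satisfies
\[
\nu(t)\le\nu(s)+\max\bigl\{\Theta((1-\epsilon(L))\ell+K),\ \ell/\delta\bigr\}+K.
\]
\end{prop}

\begin{proof}
We first find $m_0\preceq1$ such that, for $n=\nu(s)+m_0$, Lemma~\ref{piece} applies to every component $W_n$ of $\CC\setminus f^{-n}(\Gamma)$ for which $\widehat W_n$ contains a curve. If $W_n$ is unbounded, its degree is $d^n$. Otherwise its degree is that of its outer boundary. Let $\omega_j$ be the outer boundary of $f^{n-j}(W_n)$; it surrounds at least two points of $P$. If $\omega_j$ surrounds all of $P$, then so does $\omega_{j+1}$, and $\omega_{j+1}\to\omega_j$ has degree $d$. If $\omega_{\nu(s)}$ is non-peripheral, then $N(\omega_{\nu(s)})\preceq1$, because by \eqref{mono} it has bounded intersection with $f^{*\nu(s)}A_s\in\cN$. So Lemma~\ref{degree} applies as long as the $\omega_j$ stay non-peripheral. In all cases the degree tends to infinity with $m_0$, uniformly, and we fix $m_0$ so that it exceeds $p$.

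Let $Z\in\cB_t$ and $Z_n=f^{*n}Z$. Let $\Gamma_n$ be the multicurve formed by the non-peripheral components of $f^{-n}(\Gamma)$. By \eqref{mono}, \eqref{norms} and Lemmas~\ref{unit} and~\ref{cut},
\[
N(\Gamma_n)\preceq1,\qquad i(Z_n,\Gamma_n)\preceq1,\qquad N(Z_n)\preceq e^\ell.
\]
Write $Z_n=\tau Z'$, where $\tau$ is the multi-twist about $\Gamma_n$ with exponents $k_\gamma=\tw_\gamma(H,Z_n)$. Then $|k_\gamma|\preceq e^\ell$ and $\tw_\gamma(H,Z')=O(1)$ for $\gamma\in\Gamma_n$.

A curve $\alpha\notin\Gamma_n$ which is disjoint from $\Gamma_n$ is a curve of some $\widehat W_n$, and it is fixed by $\tau$. So Lemma~\ref{piece} gives
\begin{equation}\label{inside}
\ip{Z'}\alpha=\ip{Z_n}\alpha\preceq_Le^{(1-\epsilon)\ell}N(\alpha).
\end{equation}
Extend $\Gamma_n$ to a pants decomposition $\cP$. For each $\gamma\in\cP\setminus\Gamma_n$ choose a curve $\bar\gamma$ which crosses $\gamma$ and is disjoint from $\Gamma_n$. There are finitely many possibilities for $\Gamma_n$, so we can take all these curves with $N\preceq1$. For $\gamma\in\cP\setminus\Gamma_n$ we then have $\tw_\gamma(H,Z')=\tw_\gamma(\bar\gamma,Z')+O(1)$. Apply \eqref{inside} to $\gamma$ and $\bar\gamma$, and use Lemma~\ref{tw}(b),(c). This gives
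\[
N(Z')\preceq_Le^{(1-\epsilon)\ell}.
\]

Let $m=\max\{\theta(Z'),\lceil\ell/\delta\rceil\}$, so that $f^{*m}Z'\in\cN$. By Lemma~\ref{degree}, $\tau^{(m)}$ has exponents $O_\delta(1)$, and its curves have $N\preceq1$. By Lemma~\ref{lift}, $N(f^{*m}Z_n)\preceq_\delta1$. Therefore $\theta(Z)\le n+m+O_\delta(1)$, as required.
\end{proof}

\section{Proof of the Main Theorem}\label{S-main}

\begin{prop}\label{kappa}
$\displaystyle\kappa:=\limsup_{r\to\infty}\Theta(r)/r\le1/\delta_*$.
\end{prop}

\begin{proof}
Applying \eqref{basic} to intervals of length at most one gives $\theta(B)\preceq R+1$. So $\kappa<\infty$. Suppose that $\kappa>1/\delta$ for some finite $\delta\le\delta_*$. For $L\ge1$ put
\[
g(L)=\kappa-\max\{(1-\epsilon(L))\kappa,\ 1/\delta\}\in(0,\kappa).
\]
By \eqref{basic} and Proposition~\ref{gain}, we can choose $\ell(L)\ge L$ so large that for every $B$ and every interval $[s,t]$ of length $\ell=\ell(L)$,
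\begin{equation}\label{two}
\nu(t)-\nu(s)\le
\begin{cases}
(\kappa+\frac14g(L))\,\ell&\text{always},\\[2pt]
(\kappa-\frac34g(L))\,\ell&\text{if $[s,t]$ is $L$-good}.
\end{cases}
\end{equation}
Define $L_1=1$ and $L_{i+1}=100p\,\ell(L_i)$ for $1\le i\le100p$. These numbers do not depend on $B$.

Now let $B$ be a frame with $R$ large. By \eqref{total} there is an $i\le100p$ such that the excursions with duration in $(L_i,L_{i+1}]$ cover a set $U$ of measure at most $R/100$. Put $L=L_i$ and $\ell=\ell(L)$. Call an excursion \emph{long} if its duration exceeds $L_{i+1}$. By \eqref{total}, the long excursions have at most $2R/(100\ell)$ endpoints. Discard those $s\in[0,R-\ell]$ for which one of the following holds:
\begin{enumerate}[(1)]
\item $s\in U$ or $s+\ell\in U$;
\item $U$ covers more than half of $[s,s+\ell]$;
\item $[s-L,s+\ell]$ contains an endpoint of a long excursion.
\end{enumerate}
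These sets have measure at most $2R/100$, $2R/100$ and $4R/100$ respectively; the second bound is Markov's inequality. If $s$ is not discarded, then $[s,s+\ell]$ is $L$-good. Indeed, let $\Gamma$ consist of the curves with a long excursion meeting $[s-L,s+\ell]$. They are short on this whole interval, and every time of $[s,s+\ell]$ outside $U$ is calm.

By averaging, there is $s_0\in[0,\ell)$ such that at most $8R/(100\ell)$ of the points $s_0+k\ell$ are discarded. At least $R/\ell-2$ of the intervals $[s_0+k\ell,s_0+(k+1)\ell]$ lie in $[0,R]$. So for large $R$ at least half of them are $L$-good. We add up \eqref{two}, and use \eqref{basic} for the two remaining end pieces:
\[
\theta(B)\le\bigl(\kappa-\tfrac14g(L_i)\bigr)R+O_\delta(1).
\]
Since $R=\log N(B)+O(1)$, this gives $\kappa\le\kappa-\frac14\min_{i\le100p}g(L_i)$, a contradiction.
\end{proof}

\subsection{The upper bounds}
Let $0<\delta<\delta_*$. By Proposition~\ref{kappa} and \eqref{basic}, there is $n_0=n_0(f,\delta)$ such that $\nu(s)\le s/\delta+n_0$ for all $B$ and $s$. For $n\ge n_0$, apply \eqref{ratio} with $s=\min\{R,\delta(n-n_0)\}$:
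\[
N(f^{*n}B)\preceq e^{\delta n_0}N(B)\,e^{-n\delta}+1.
\]
For $n<n_0$ this holds by \eqref{mono}. This proves \eqref{trees}. Lemma~\ref{ctof} then gives \eqref{curves} for non-peripheral $\eta$. The other components have bounded complexity.

\subsection{Sharpness for trees}
Let $\gamma$ be a periodic curve with $\delta(\gamma)=\delta_*$, and let $n$ be a multiple of its period. Put $B_k=T_\gamma^kH$ for $k\ge1$. Then $N(B_k)\preceq k$. By Lemmas~\ref{lift} and~\ref{tw}(a),(b),
\[
ke^{-n\delta_*}\le|\tw_\gamma(H,f^{*n}B_k)|+O(1)\preceq N(f^{*n}B_k).
\]
If \eqref{trees} holds with some $\delta$, then letting $k\to\infty$ gives $e^{-n\delta_*}\preceq_{\cF}Ae^{-n\delta}$. Letting $n\to\infty$ gives $\delta\le\delta_*$.

\subsection{Sharpness for curves}
A curve, unlike a frame, may disappear under pullback. So we need curves which keep crossing $\gamma$.

\begin{lema}\label{cross}
Let $f(z)=z^d+c$ have a periodic curve. Then there are a periodic curve $\gamma$ with $\delta(\gamma)=\delta_*$, a period $q$ of $\gamma$, and a constant $b$ with the following property. For every multiple $n$ of $q$ there is a curve $C$ with $i(C,\gamma)\le b$ such that some component of $f^{-n}(C)$ crosses $\gamma$.
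\end{lema}

\begin{proof}
Take a cycle of distinct curves $\gamma_j$, $j\in\mathbb Z/q$, with $\delta(\gamma_j)=\delta_*$, such that $\gamma_j$ is isotopic to a component of $f^{-1}(\gamma_{j+1})$. If two of them cross, take these as $\gamma$ and $C$. So suppose that they are disjoint. We will take $\gamma=\gamma_0$.

Let $D_j$ be the closed disk bounded by $\gamma_j$, and put $Q_j=D_j\cap P$. Then $f(Q_j)\subset Q_{j+1}$. Suppose $Q_i\subsetneq Q_j$. Then $Q_{i+1}$ meets $Q_{j+1}$, so these two sets are strictly nested. The inclusion $D_{j+1}\subset D_{i+1}$ would lift to $Q_j\subset Q_i$. So $Q_{i+1}\subsetneq Q_{j+1}$. Going around the cycle and adding cardinalities gives a contradiction. Thus the disks $D_j$ are pairwise disjoint. Since $\delta_*>0$, one of them contains $c$. Hence $P\subset\bigcup D_j$, and $q\ge2$.

Change $f$ by an isotopy relative to $P$ so that $D_j$ is a component of $f^{-1}(D_{j+1})$ for every $j$. Let $W$ be the complement of the interiors of the $D_j$. A \emph{$j$-bridge} is a simple arc in $W$ joining $\partial D_j$ to $\partial D_{j+1}$.

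\emph{Claim. Every $j$-bridge is homotopic in $W$ to a lift of a $(j+1)$-bridge.} One of $D_j,D_{j+1}$, say $\Delta$, does not contain the critical point. Then $c\notin f(\Delta)$. So the other components of $f^{-1}(f(\Delta))$ are disks in $W$, each mapped homeomorphically. Parametrize the bridge $\xi$ starting from $\partial\Delta$. Isotope it into $f^{-1}(W)$, in such a way that $f\circ\xi$ has only finitely many transverse double points. At each double point, the two parameters give different points of $\xi$.

Let $f\xi(t_1)=f\xi(t_2)$ with $t_1<t_2$ and $t_1$ least possible. Push the strand of $f\circ\xi$ through $t_2$ back along $f\xi([0,t_1])$ and over the disk $f(\Delta)$. This removes one double point and creates none. Since $\xi(t_2)\ne\xi(t_1)$ and $f$ is injective on $\Delta$, the lift of $f\xi([0,t_1])$ which ends at $\xi(t_2)$ starts on a preimage of $f(\Delta)$ other than $\Delta$. So the lift of the new path differs from $\xi$ by a loop around a disk contained in $W$. The remaining double points and their lifts are unchanged. Repeating this step proves the claim.

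We have $f^{-1}(W)\subset W$, and homotopies in $W$ lift. So applying the claim $n$ times gives a $0$-bridge $\xi$ with a lift $\xi'$ under $f^n$ which is again a $0$-bridge. Choose periodic points $x\in Q_0$ and $y\in Q_1$. Extend $\xi$ inside $D_0$ to $f^n(x)$ and inside $D_1$ to $f^n(y)$, avoiding the other points of $P$. Twisting an extension once along the boundary of its disk moves the outer end of its lift from $x$, or from $y$, to the next preimage of the endpoint of $\xi$. So we can arrange that these lifts continue $\xi'$. We obtain a simple arc $e$ with a lift joining $x$ to $y$.

The component of $f^{-n}(e)$ containing this lift contains no other point of $P$. Indeed, if the critical point is periodic, then $f$ is injective on $P$. If it is not, then $x$ and $y$ are not critical for $f^n$, and the component is the lift itself. Let $C$ be the boundary of a thin neighborhood of $e$. Then $i(C,\gamma_0)\le2$, and a component of $f^{-n}(C)$ surrounds exactly $x$ and $y$. The sets $\{x,y\}$ and $Q_0$ are neither disjoint nor nested, so this component crosses $\gamma_0$.
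\end{proof}

Take $\gamma$, $n$ and $C$ from the lemma, and let $\eta$ be the component which crosses $\gamma$. Let $k$ be a positive multiple of $(d^n)!$. Then $T_\gamma^k$ lifts under $f^n$ to a multi-twist $\tau'$ whose exponent about $\gamma$ is $ke^{-n\delta_*}$. The curve $\tau'\eta$ is a component of $f^{-n}(T_\gamma^kC)$. By Lemma~\ref{tw},
\[
N(T_\gamma^kC)\le N(C)+kb\,N(\gamma),\qquad ke^{-n\delta_*}\preceq N(\tau'\eta)+N(\eta).
\]
Letting $k\to\infty$ and then $n\to\infty$ in \eqref{curves} gives $\delta\le\delta_*$. This completes the proof of the Main Theorem. \qed

\section{Core entropy}

In this section we prove Theorem~\ref{entropy}. Let $f(z)=z^2+c$ have a critical point of period $p$. By the Main Theorem, $\delta(f)=\delta_*$. The map $f$ permutes $P$ cyclically. So along a cycle of curves $\gamma_j$ as above, the sets $Q_j$ have the same cardinality $k$, and $Q_{j+1}=f(Q_j)$. The degree of $\gamma_j\to\gamma_{j+1}$ is $2$ if $c\in Q_{j+1}$ and $1$ otherwise. The first case occurs for exactly $k$ out of any $p$ consecutive indices. Hence $\delta(\gamma_j)=(k/p)\log2$. This is the first assertion.

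Now let $c$ be real. The points of $P$ cut $[c,c^2+c]$ into \emph{edges}. The transition matrix records when $f(e)\supset e'$, and the core entropy is the logarithm of its spectral radius.

\begin{lema}\label{mixing}
If some power of the transition matrix is positive, then $f$ has no periodic curve.
\end{lema}

\begin{proof}
Suppose $\gamma_j$ is a cycle of curves. Let $V_e$ be a vertical line through an interior point of the edge $e$. If $f(e)\supset e'$, then one branch of the hyperbola $f^{-1}(V_{e'})$ is isotopic to $V_e$. Therefore $i(\gamma_j,V_e)\le i(\gamma_{j+1},V_{e'})$. By the hypothesis, chains of such inequalities join any pair $(j,e)$ to any other. So $w=i(\gamma_j,V_e)$ is independent of $j$ and $e$.

Each $x\in P$ has two \emph{legs}, namely arcs from $x$ to $\infty$ in the upper and in the lower half-plane. The line through the leftmost edge cuts off only the point $c$, so each leg at $c$ has intersection number at most $w/2$ with each $\gamma_j$. Each leg at $x$ is, up to isotopy, a lift of a leg at $f(x)$, and the orbit of $x$ contains $c$. So the bound $w/2$ holds for all legs. On the other hand, the union of the two legs at $x$, pushed off $x$, is isotopic to some $V_e$. So every leg has intersection number exactly $w/2$ with $\gamma_0$. The parity of this number decides whether $\gamma_0$ surrounds $x$. Thus $\gamma_0$ surrounds all points of $P$ or none, a contradiction.
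\end{proof}

The slopes in $(\sqrt2,2)$ for which the tent map has a periodic turning point are dense, and tent maps with slope greater than $\sqrt2$ are locally eventually onto on their core interval; see \cite{CKY}. Let $e^h$ be such a slope and let $p_0$ be the period. By \cite{MT} there is a real quadratic polynomial $f_0$ whose critical orbit is periodic with the same order on the line. It has the same transition matrix. So its core entropy is $h$, and $\delta(f_0)=\infty$ by Lemma~\ref{mixing}.

Let $f_j$ be the $j$-th period doubling of $f_0$, with critical period $2^jp_0$. Period doubling does not change the entropy \cite{MT}. For $j\ge1$, the post-critical set of $f_j$ splits into pairs of neighboring points, and the intervals which they span are permuted homeomorphically. The boundary of a thin neighborhood of such an interval is a periodic curve surrounding two points. Hence
\[
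\delta(f_j)=\frac{2\log2}{2^jp_0}\longrightarrow0.
\]
This proves Theorem~\ref{entropy}. \qed

\section{Polynomials without periodic curves}

In this section we prove Theorem~\ref{gauss}. Let $f$ be hyperbolic. Then every point of $P$ is a critical point of $f^p$. So for every curve $\gamma$ and every non-peripheral component $\gamma'$ of $f^{-n}(\gamma)$,
\begin{equation}\label{hyp}
\deg\gamma'\ge2^{\lfloor n/p\rfloor}.
\end{equation}
The next lemma is a form of Nekrashevych's contraction theorem \cite[Theorem 7.2]{N}. We include a proof in the language of frames.

\begin{lema}\label{nek}
There is $b_1$ such that for every $K$ there is $m$ with the following property: if $A,A'$ are frames with $\ip A{A'}\le K$, then $\ip{f^{*m}A}{f^{*m}A'}\le b_1$.
\end{lema}

\begin{proof}
Write $\sigma=\sigma_f$, and let $w(X)$ be the reciprocal of the length of the shortest closed geodesic on $X$. By \cite[Theorem 7.1]{DH}, the reciprocal length of a curve $\alpha$ on $\sigma^nX$ is at most $O_n(1)$ plus the sum of $1/(\deg\gamma'\cdot\mathrm{length}_X\gamma)$. Here $\gamma$ runs over a family of disjoint short geodesics of $X$, and $\gamma'$ over the components of $f^{-n}(\gamma)$ isotopic to $\alpha$. There is at most one $\gamma'$ for each $\gamma$. So \eqref{hyp} gives
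\[
w(\sigma^nX)\le p\,2^{-\lfloor n/p\rfloor}w(X)+O_n(1).
\]
It follows that the forward orbits of all points over a given compact subset of moduli space stay over a larger compact subset. Apply Lemma~\ref{contr}(b) to an iterate of $f$. It shows that the lengths of paths lying over a compact set shrink at a uniform exponential rate under iteration of $\sigma$.

By Lemma~\ref{contr}(a), $\sigma X(f^{*j}A)$ and $X(f^{*(j+1)}A)$ are joined by a path of length $O(1)$, which lies over a fixed compact set. Summing a geometric series gives $\dist(\sigma^mX(A),X(f^{*m}A))\preceq1$ for all $A$ and $m$. Finally, if $\ip A{A'}\le K$ and $m$ is large in terms of $K$, then $\dist(\sigma^mX(A),\sigma^mX(A'))\le1$. Lemma~\ref{std}(b) finishes the proof.
\end{proof}

\subsection{The upper bound}
Assume now that $f$ has no periodic curve. Take a frame $B$ with $R\ge2$, in the notation of Section~\ref{S-geo}, and put $m=\lceil\sqrt R\rceil$. We join $H$ to $B$ by a chain in which a large twist counts as one step, in the spirit of \cite{DW}. Let $Z_j=A_j$ for $0\le j\le\lfloor R\rfloor$, and let $Z_{\lfloor R\rfloor+1}=B$. Then $\theta(Z_0)\preceq1$ and $\|Z_{j+1}\|_j\preceq1$. By Lemma~\ref{untwist},
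\[
\ip{\tau_jZ_j}{Z_{j+1}}\preceq1,
\]
where $\tau_j$ is the multi-twist about $\cP_j$ with exponents $k_\gamma=\tw_\gamma(Z_j,Z_{j+1})$, and $|k_\gamma|\preceq e^{a_\gamma(j)}$. If $\gamma$ is short throughout $[j,j+1]$, then $A_j$ and $A_{j+1}$ are defined with the same curve $\beta_\gamma$, so $k_\gamma=O(1)$. Call step $j$ \emph{large} if an excursion of duration greater than $m$ ends in $(j,j+1]$, and \emph{small} otherwise. By \eqref{total} there are at most $pR/m$ large steps. In a small step all exponents are $O(e^m)$.

Pull back the chain $2pm$ times. By \eqref{hyp} and Lemma~\ref{lift}, the two frames of each small step then have bounded intersection. By Lemma~\ref{nek}, after $O(1)$ more pullbacks they have $\ip\cdot\cdot\le b_1$. By Lemmas~\ref{std}(a) and~\ref{nek}, another $O(1)$ pullbacks turn any two consecutive steps of this kind into one. Thus there is $n_1\preceq m+\log R$ such that from time $n_1$ on, the first and last frames of every run of small steps have $\ip\cdot\cdot\le b_1$. If the first of them is in $\cN$ at a time $n\ge n_1$, then the last is in $\cN$ at time $n+O(1)$.

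Now let step $j$ be large, and suppose that $f^{*n}Z_j\in\cN$. The curves in $f^{-n}(\cP_j)$ have $N\preceq1$. By Lemma~\ref{degree} they have no non-peripheral preimage after $O(1)$ further steps. By Lemma~\ref{lift}, $\theta(Z_{j+1})\le n+O(1)$. Going along the chain, we find
\[
\theta(B)\preceq m+\log R+R/m\preceq\sqrt R.
\]

Thus $\Theta(r)\preceq1+\sqrt r$, and $\nu(s)\preceq1+\sqrt s$ by \eqref{basic}. For a small constant $a>0$ and large $n$, we can apply \eqref{ratio} with $s=\min\{R,an^2\}$. Together with \eqref{mono} for small $n$, this gives
\[
N(f^{*n}B)\preceq N(B)\,e^{-an^2}+1.
\]
Lemma~\ref{ctof} gives the same bound for curves, and Lemma~\ref{degree} then gives $\Lambda(N)=O(\sqrt{\log N})$.

\subsection{The lower bound}
Let $f(z)=z^2+c$ have a periodic critical point. We construct curves $C_n$ with $\log N(C_n)\preceq n^2$ for $n\ge1$, such that $C_n$ is isotopic to a component of $f^{-1}(C_{n+1})$.

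Take an arc from $c$ to $\infty$ avoiding the rest of $P$. Its preimage is a line through $0$. Dragging the arc across $f(x)$ moves $x\in P\setminus\{0\}$ to the other side of this line. Since $f$ is injective on $P$, no other point of $P$ changes sides. So we can arrange that $P\setminus\{0\}$ lies on one side. Hence there is a closed disk $\Delta$ on which $f$ is injective and whose boundary passes through the points of $P$ in their dynamical order.

Extend $f|_\Delta$ to a homeomorphism $g$ of the plane. Let $\rho$ be a homeomorphism of the plane which rotates $\Delta$ and agrees with $f$ on $P$. For a chord $e$ of $\Delta$ joining two points of $P$, let $\gamma_e$ be the curve around $e$, and let $T_e$ be the twist about $\gamma_e$. The $T_e$ are the standard generators of the pure braid group, and conjugation by $\rho$ permutes them. Write the pure mapping class $g_0=g\rho^{-1}$ once and for all as a word in the $T_e$.

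The preimage of $g\gamma_e$ has one component isotopic to $\gamma_e$, of degree $d_e\in\{1,2\}$. The other component, if there is one, surrounds no point of $P$. So $gT_e^{d_e}g^{-1}$ lifts under $f$ to $T_e$. For a word $w=\prod T_{e_i}^{k_i}$ put $\widetilde w=\prod T_{e_i}^{d_{e_i}k_i}$. Then $g\widetilde wg^{-1}$ lifts to $w$. Thus $w\gamma_e$ is a component of the preimage of
\[
g\widetilde w\gamma_e=g_0\,(\rho\widetilde w\rho^{-1})\,\gamma_{\rho(e)}.
\]
The right side is again a word applied to a chord curve. The number of factors $T_e^k$ has grown by a constant, and each old exponent has at most doubled. Start from $C_0=\gamma_e$ and repeat this construction. Then $C_n$ is given by $O(n)$ factors with exponents $O(2^n)$. By Lemma~\ref{tw}(d), applying $T_e^k$ multiplies $N$ by $O(1+|k|)$. Hence $\log N(C_n)\preceq n^2$.

Since $C_0$ is a non-peripheral component of $f^{-n}(C_n)$, we get $\sqrt{\log N}\preceq\Lambda(N)$ for large $N$. This proves Theorem~\ref{gauss}. \qed

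\end{document}
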